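\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Disk}{\mathbb D}
\newcommand{\cent}{\mathbf c}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bo}{\mathbf o}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\eset}{\emptyset}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
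\DeclareMathOperator{\sep}{sep}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{$N$-sided Radial Schramm--Loewner Evolution\\ for All $\kappa<8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Healey and Lawler obtained $n$-radial $SLE_\kappa$ for $\kappa\le4$ by weighting independent radial curves by a truncated loop term and then removing the truncation. We prove that their measures converge, exponentially fast in variation distance, for every $\kappa<8$. This is the whole range in which they are defined. For $4<\kappa<8$ the limit is not driven by Dyson Brownian motion. It is a system of mutually avoiding non-simple curves, whose drift we give in terms of an explicit contour integral. We also compute the decay exponent of the partition function and, for $\kappa\le4$, the exact rate of convergence.
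\end{abstract}

\section{Introduction}

For $\kappa\le4$, interacting $SLE_\kappa$ curves can be built from independent ones. One discards the configurations in which two curves meet and weights the rest by the Brownian measure of loops that hit several curves \cite{KL}. When all the curves go to one interior point, no configurations remain and the loop term is infinite. Healey and Lawler \cite{HL} truncated both operations at a time $T$. They proved that the truncated measures converge as $T\to\infty$, and that the limit is driven by Dyson Brownian motion on the circle, the process proposed by Cardy \cite{Cardy}.

Much is now known about this limit. Transience, resampling and boundary perturbation are proved in \cite{HPW}, and large deviations in \cite{AHP}. Commuting radial systems are classified in \cite{KWW,HW}, and a chordal analogue of the limit is obtained by conditioning in \cite{HWY}. To our knowledge, the loop construction has been carried out only for $\kappa\le4$. For $4<\kappa<8$ it is suggested in \cite{HL} that one take the Dyson dynamics as a definition. However, the truncated measures still make sense in that range, and the main purpose of this paper is to find their limit.

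We use the notation of \cite{HL}. Fix $n\ge2$ and let
\[
a=\frac2\kappa,\qquad b=\frac{6-\kappa}{2\kappa},\qquad \tilde b=b\,\frac{\kappa-2}4,\qquad \cent=b\,(3\kappa-8).
\]
Let $\cX$ be the set of $\btheta$ with $\theta^1<\dots<\theta^n<\theta^{n+1}:=\theta^1+\pi$, modulo simultaneous translation by $\pi$, and let $F_\alpha(\btheta)=\prod_{j<k}|\sin(\theta^j-\theta^k)|^\alpha$. Fix $\btheta_0\in\cX$. Under $\Prob$, the curves $\gamma^1,\dots,\gamma^n$ are independent radial $SLE_\kappa$ curves in $\Disk$ from the points $e^{2i\theta_0^j}$ to $0$. They are given the common parameterization (\S\ref{sec:common}), with driving functions $e^{2i\theta^j_t}$, and $\gamma^j_t$ denotes $\gamma^j[0,t]$.

For a loop $\ell$, let $N_t(\ell)$ be the number of $j$ such that $\ell$ hits $\gamma^j_t$, and let $N_\infty(\ell)$ be the number of entire curves that it hits. The weight of \cite{HL} is
\[
\cL_T=I_T\,\exp\Big\{\frac{\cent}2\int_{\{N_T\ge1\}}(N_\infty-1)\,dm\Big\},
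\]
where $m$ is the Brownian loop measure in $\Disk$ and $I_T$ is the indicator that $\gamma^j_T\cap\gamma^k=\eset$ for all $j\ne k$. Let $\mu_{T,t}$ be the law of the curves up to time $t$ under $\cL_T\,d\Prob/\E[\cL_T]$. For $\kappa\ge8$ each curve fills the disk, so $\cL_T=0$ and there is no such measure.

When $4<\kappa<8$ the curves hit the unit circle, and the limit remembers where they have done so. Write the Loewner maps as $e^{2i\zeta}\mapsto e^{2ih_t(\zeta)}$. Let $J^j_t$ be the closure of the image under $h_t$ of the points of $(\theta^j_0,\theta^{j+1}_0)$ that have not been swallowed by time $t$, and let $X_t=(\btheta_t,J^1_t,\dots,J^n_t)$. Set
\begin{equation}\label{Phi}
\delta=1-2a,\qquad \lambda=\frac{n^3\delta}2,\qquad
\Phi(\btheta,\bo)=\prod_{j,k}|\sin(\theta^j-o^k)|^{\delta}\prod_{j<k}|\sin(o^j-o^k)|^{\delta^2/a}.
\end{equation}
In \eqref{Z} we define an explicit function $Z$ of the state $X_t$. It is a sum of contour integrals, and it reduces to $\Phi$ when the intervals are points.

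\begin{theorem}\label{main}
Let $0<\kappa<8$. There is a probability measure $\cP$ on $n$-tuples of disjoint curves $\{\bgamma(t):t\ge0\}$, and there are $u=u(n,\kappa)>0$ and $C=C(n,\kappa,\btheta_0)$, such that
\begin{equation}\label{TV}
\|\mu_{T,t}-\cP_t\|\le C\,e^{-u(T-t)},\qquad t\ge0,\quad T\ge t+1.
\end{equation}
Here $\cP_t$ is the law of the curves up to time $t$ under $\cP$, and $\|\cdot\|$ is variation distance. Below, $W^1,\dots,W^n$ are independent standard Brownian motions.
\begin{enumerate}
\item[(a)] If $\kappa\le4$, the driving functions under $\cP$ satisfy
\begin{equation}\label{Dyson}
d\theta^j_t=2a\sum_{k\ne j}\cot(\theta^j_t-\theta^k_t)\,dt+dW^j_t .
\end{equation}
We can take $u=4+8a(n-1)$, and this is optimal: for each $t>0$, $e^{uT}\|\mu_{T,t}-\cP_t\|$ has a finite positive limit as $T\to\infty$.
\item[(b)] If $4<\kappa<8$, then $Z>0$ and the driving functions under $\cP$ satisfy
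\begin{equation}\label{newSDE}
d\theta^j_t=\Big[2a\sum_{k\ne j}\cot(\theta^j_t-\theta^k_t)+\p_{\theta^j}\log Z(X_t)\Big]dt+dW^j_t .
\end{equation}
Given points $o^j\in(\theta^j_0,\theta^{j+1}_0)$, $1\le j\le n$, the $\cP$-probability that none is ever swallowed is $\Phi(\btheta_0,\bo)/Z(X_0)$. Conditioned on this event,
\begin{equation}\label{rhoSDE}
d\theta^j_t=\Big[2a\sum_{k\ne j}\cot(\theta^j_t-\theta^k_t)+\frac{\kappa-4}\kappa\sum_{k=1}^n\cot\big(\theta^j_t-h_t(o^k)\big)\Big]dt+dW^j_t .
\end{equation}
\end{enumerate}
\end{theorem}

For $\kappa\le4$, the convergence and \eqref{Dyson} are \cite[Theorem 3.12]{HL}, whose proof gives an unspecified exponential rate. The value of $u$ in (a), and everything about $\kappa>4$, are new. The proof also gives the decay of the partition function, which changes form at $\kappa=4$.

\begin{corollary}\label{cor}
Let $0<\kappa<8$, and put $Z=1$ if $\kappa\le4$. There is $c_*=c_*(n,\kappa)\in(0,\infty)$ such that
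\[
\E[\cL_T]=c_*\,F_a(\btheta_0)\,Z(X_0)\,e^{-2an\hat\beta T}\,\big[1+O(e^{-uT})\big],
\]
where
\[
\hat\beta=\frac{n_*^2-1}{2\kappa}-(n-1)\tilde b,\qquad n_*=n\max\Big\{1,\frac\kappa2-1\Big\}.
\]
If $4<\kappa<8$, the probability that the $n$ hulls driven by \eqref{Dyson} are disjoint at time $t$ is comparable to $e^{-\lambda t}$. In particular, $\cP$ is singular with respect to the law of \eqref{Dyson}.
\end{corollary}

For $\kappa\le4$, $\hat\beta$ is the exponent $\hat\beta_n$ of \cite{HL}. For $\kappa=6$ we have $\cL_T=I_T$ and $\hat\beta=(4n^2-1)/12$, the Brownian intersection exponent of \cite{LSW01}.

Several features of the answer have precedents. Wieland and Wilson \cite{WW} conjectured, in connection with winding angles, that keeping two neighboring strands apart has the effect of adding $\kappa/2-2$ strands, and Duplantier \cite[\S12]{Dup} obtained such rules from quantum gravity. Applying this to all $n$ neighboring pairs gives $n_*$. Zhan \cite{Zhan} points out that for $4<\kappa<8$ the chordal loop weight produces curves conditioned to avoid each other. Force points of weight $\kappa-4$, as in \eqref{rhoSDE}, are the usual way to keep one curve off the boundary; see \cite{Werner} for conditionings of this type. The formula for $Z$ uses the screening method of \cite{DF}, which was applied to multiple $SLE$ in \cite{Dub}.

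The key step is Theorem \ref{key}, on the long-time behavior of Dyson Brownian motion killed when one of the intervals $J^j_t$ disappears. The killed process is degenerate, because the endpoints of the intervals carry no noise. We do not determine the best $u$ for $\kappa>4$, and we do not address continuity of the curves at $t=\infty$ in that range.

Section \ref{sec:prelim} sets up notation and extends the restriction property to $\kappa<8$. In Section \ref{sec:measures} we express $\mu_{T,t}$ through the killed process, state the results we need about that process, and deduce Theorem \ref{main}. Section \ref{sec:Z} constructs $Z$, and Section \ref{sec:rate} proves the convergence estimates.

\section{Preliminaries}\label{sec:prelim}

Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $n,\kappa$ and may change from line to line.

\subsection{Notation}\label{sec:notation}

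For $\btheta\in\cX$ let
\[
d_j=\theta^{j+1}-\theta^j,\qquad d(\btheta)=\min_jd_j,\qquad V(\zeta)=a\sum_{k=1}^n\cot(\zeta-\theta^k).
\]
Given a continuous path $\btheta_t$ in $\cX$, the Loewner equation is $\dot h_t(\zeta)=V(h_t(\zeta))$, $h_0(\zeta)=\zeta$, with $V$ evaluated at $\btheta_t$. The map $g_t(e^{2i\zeta})=e^{2ih_t(\zeta)}$ takes a domain $D_t$ conformally onto $\Disk$, and $g_t'(0)=e^{2ant}$. A real $\zeta$ is \emph{swallowed} at the time $T_\zeta$ when $h_t(\zeta)$ meets a driving function. Until then, $h_t'(\zeta)$ is positive, decreasing in $t$, and at most $e^{-ant}$. With $n=1$ and a standard Brownian motion as driving function, this is radial $SLE_\kappa$. For $\kappa<8$ it is generated by a curve tending to $0$ \cite{RS,Law13}.

A \emph{state} is $x=(\btheta,J^1,\dots,J^n)$, where $\btheta\in\cX$ and $J^j=[v^j_-,v^j_+]$ is a subinterval of $[\theta^j,\theta^{j+1}]$, possibly a point, that meets $(\theta^j,\theta^{j+1})$. Indices are extended periodically. Let $\cS$ be the set of states. Let $\cY$ be the set of \emph{point states} $y=(\btheta,\bo)$, those with $J^j=\{o^j\}$ for all $j$. We write $y\in x$ if $y$ is a point state with the same $\btheta$ as $x$ and $o^j\in J^j$ for all $j$. Let $\hat o^j$ be the point of $J^j$ nearest to the midpoint of $[\theta^j,\theta^{j+1}]$, and put
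\[
\hat x=(\btheta,\hat\bo),\qquad |x|=\max_j\,(v^j_+-v^j_-),\qquad
\sep(x)=\min_j\dist\big(\hat o^j,\{\theta^j,\theta^{j+1}\}\big).
\]

A path $\btheta_t$ moves a state $x$ to $X_t=(\btheta_t,J^1_t,\dots,J^n_t)$, where $J^j_t$ is the closure of $\{h_t(\zeta):\zeta\in J^j,\ T_\zeta>t\}$. The \emph{lifetime} $\tau$ is the first time that one of these sets is empty. Since $\{\zeta:T_\zeta>t\}$ is open, taking closures does not affect the later evolution, and the evolution has the flow property. The initial state in Theorem \ref{main} is $x_0$, with $J^j=[\theta^j_0,\theta^{j+1}_0]$.

\begin{lemma}\label{flow}
For $t<\tau$ we have $|X_t|\le e^{-ant}|X_0|$. The endpoints $v^j_\pm(t)$ are continuous and of finite variation, and they satisfy $\dot v=V(v)$ while they lie in $(\theta^j_t,\theta^{j+1}_t)$. If $\tau<\infty$, then $\sep(X_t)\to0$ as $t\uparrow\tau$.
\end{lemma}

\begin{proof}
The first claim follows from the bound on $h_t'$. Fix $t_0<\tau$ and $\zeta_0\in J^j$ with $T_{\zeta_0}>t_0$. For $t\le t_0$,
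\[
h_t(\zeta_0)-v^j_-(t)=\int_{v^j_-(0)}^{\zeta_0}1\{T_\zeta>t\}\,h_t'(\zeta)\,d\zeta .
\]
The right side is nonincreasing and right-continuous. It has no jumps, because all $\zeta<\zeta_0$ that are swallowed at a given time $t$ have images tending to the same point $\theta^j_t$. While $v^j_-$ is away from $\theta^j$, a neighborhood of it is carried by the flow, which gives the equation. The same argument applies to $v^j_+$. Finally, if $\sep(X_t)\ge\epsilon$, then each $J^j_t$ has a point that survives for a further time depending only on $\epsilon$ and the modulus of continuity of $\btheta$. This cannot happen for $t$ close to $\tau$.
\end{proof}

\subsection{Radial $SLE$ and the restriction property}

Let $\gamma$ be radial $SLE_\kappa$ in $\Disk$, with law $P$, driving function $\xi_s$ and maps $g_s$. Let $K$ be a finite union of disjoint continua attached to $\p\Disk$ that does not contain $\gamma(0)$. Assume that $D=\Disk\setminus K$ is simply connected, contains $0$, and has locally connected boundary. Let $P_D$ be the law of $SLE_\kappa$ from $\gamma(0)$ to $0$ in $D$. We write $m(A,K)$ for the measure of loops that hit both $A$ and $K$.

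The \emph{hull} at time $s$ consists of $\gamma_s$ and the points of $\overline\Disk$ that it disconnects from $0$. Let $\rho$ be the first time that the hull meets $K$. For $s<\rho$, let $f_s$ map $\Disk\setminus g_s(K)$ onto $\Disk$ with $f_s(0)=0$ and $f_s'(0)>0$. Write $f_s(e^{2i\zeta})=e^{2i\phi_s(\zeta)}$ and
\[
\Psi_s(K)=\phi_s'(\xi_s)^b\,f_s'(0)^{\tilde b},\qquad R_s=\Psi_s(K)\exp\Big\{\frac\cent2\,m(\gamma_s,K)\Big\}.
\]
We use the following standard facts, which hold for every $\kappa$ on $[0,\rho)$; see \cite{LSW03,LW} and, in radial form, \cite[\S2.2]{HL}. We have
\begin{equation}\label{local}
dR_s=b\,\frac{\phi_s''(\xi_s)}{\phi_s'(\xi_s)}\,R_s\,d\xi_s,\qquad
d[\phi_s(\xi_s)]=-b\,\phi_s''(\xi_s)\,ds+\phi_s'(\xi_s)\,d\xi_s ,
\end{equation}
and tilting $P$ by $R_s$ gives $P_D$. For $\kappa>4$ the curve can swallow a component of $K$ without touching it, so we need to go beyond $\rho$.

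\begin{proposition}\label{restriction}
If $0<\kappa<8$, then
\[
E\Big[1\{\gamma\cap K=\eset\}\exp\Big\{\frac\cent2\,m(\gamma,K)\Big\}\Big]=\Psi_0(K)\,P_D\{\gamma\cap K=\eset\}.
\]
\end{proposition}

\begin{proof}
For $\kappa\le4$ the last probability is one, and this is the restriction property stated in \cite[\S2.2]{HL}. Let $\kappa>4$, so that $\rho<\infty$ under both laws. We use induction on the number of components of $K$, the empty set being trivial.

On the event $A=\{\gamma_\rho\cap K=\eset\}$, some components are swallowed whole at time $\rho$ and are never visited afterwards. Let $K'$ be the union of the others. We claim that on $A$,
\begin{equation}\label{Rlimit}
R_{\rho-}=\Psi_\rho(K')\exp\Big\{\frac\cent2\,m(\gamma_\rho,K)\Big\}\in(0,\infty).
\end{equation}
The loop term converges monotonically, and its limit is finite because $\dist(\gamma_\rho,K)>0$. The factor $f_s'(0)$ converges by Carath\'eodory's theorem. The factor $\phi_s'(\xi_s)$ is the probability that a Brownian excursion in $\Disk$ from $e^{2i\xi_s}$ to $0$ avoids $g_s(K)$. So it suffices to show that, for each swallowed component $K''$, the excursion hits $A_s=g_s(K'')$ with probability tending to zero.

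The continuum $\eta_s=g_s(\gamma[s,\rho])$ contains $e^{2i\xi_s}$, has diameter tending to zero, and separates $A_s$ from $0$. Hence $\diam A_s\le C\diam\eta_s$. The extremal distance between $A_s$ and $\eta_s$ in $\Disk$ is at least that between $K''$ and $\gamma[s,\rho]$ in the plane, which tends to infinity. Therefore the smaller of their diameters is $o(\dist(A_s,\eta_s))$, and so $\diam A_s=o(\dist(A_s,e^{2i\xi_s}))$. Since $A_s$ is attached to $\p\Disk$, the hitting probability tends to zero. This proves \eqref{Rlimit}.

Let $\rho_k$ be the first time that $s=k$ or $\dist(e^{2i\xi_s},g_s(K))\le1/k$. Then $\rho_k\uparrow\rho$, and $dP_D/dP=R_{\rho_k}/R_0$ for the curve stopped at $\rho_k$. For the curve stopped at $\rho$, the singular part of $P_D$ is thus carried by $\{\sup_k R_{\rho_k}=\infty\}$. By \eqref{Rlimit}, $R_0\,dP_D=R_{\rho-}\,dP$ on $A$.

On $A$, the quantity $m(\gamma,K)-m(\gamma_\rho,K)$ is the measure of loops in $D_\rho$ that hit both $\gamma[\rho,\infty)$ and $K'$. The result follows from the Markov property at $\rho$ under both laws and the induction hypothesis for $g_\rho(K')$.
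\end{proof}

\subsection{Dyson Brownian motion on the circle}

Let $\Prob_\alpha$ be the law of \eqref{Dyson} with $2a$ replaced by $\alpha$. We need the following results from \cite[\S5]{HL}. If $\alpha\ge1/2$, the particles never collide, the process is reversible with density proportional to $F_{2\alpha}$, and its transition density satisfies $p_1(\btheta,\btheta')\le C F_{2\alpha}(\btheta')$ uniformly in $\btheta$. This applies to $\alpha=2a$ for every $\kappa<8$. In particular, for every starting point and every $t\ge1$,
\begin{equation}\label{density}
\E_{2a}[F_{-2a}(\btheta_t)]\le C,\qquad \Prob_{2a}\{d(\btheta_t)\le\epsilon\}\le C\epsilon .
\end{equation}
We write $\chi_j=\sum_{k\ne j}\cot(\theta^j-\theta^k)$, so that the generator of \eqref{Dyson} is
\[
\cG=\sum_j\big(\tfrac12\p_{\theta^j}^2+2a\chi_j\,\p_{\theta^j}\big).
\]
Under $\Prob_{2a}$, the state $X_t$ is a Markov process killed at $\tau$. Its semigroup is
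\[
Q_tf(x)=\E^x_{2a}[f(X_t);\tau>t].
\]

\section{Measures on $n$-tuples of paths}\label{sec:measures}

\subsection{Common parameterization and a change of measure}\label{sec:common}

Let $K^j_t$ be the hull of $\gamma^j_t$ alone, and let $g^j_t$, $h^j_t$, $\xi^j_t$ be its maps and driving function. Write $g_t=g_{t,j}\circ g^j_t$ and $h_t=h_{t,j}\circ h^j_t$, so that $\theta^j_t=h_{t,j}(\xi^j_t)$. In the common parameterization, the capacity clock of $\gamma^j$ runs at speed $h_{t,j}'(\xi^j_t)^{-2}$; see \cite[\S3.2]{HL} and \cite[\S2]{AHP}. Thus $d\xi^j_t=dB^j_t/h'_{t,j}(\xi^j_t)$ for independent Brownian motions $B^j$. Given the $\sigma$-algebra $\cF_t$ generated by $\bgamma_t$, the remainders of the curves are independent $SLE_\kappa$ curves in $\Disk\setminus K^j_t$.

This construction needs only that the hulls be disjoint, and it is defined up to the first time $\tau$ that they are not. If $\tau\le T$, then one curve has hit another or has enclosed it, and an enclosed curve must cross the enclosing one to reach $0$. So $I_T=0$ in this case.

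The notation $\tau$ agrees with \S\ref{sec:notation} for the initial state $x_0$. Indeed, disjoint hulls leave a boundary arc between any two neighbors. Conversely, suppose that all $J^j_t$ are nonempty. Then the preimages under $g_t$ of $n$ radii, one ending at the image of an unswallowed point of each arc, avoid the hull and cut it into $n$ disjoint pieces.

Define
\[
\hat\cL_t=\exp\Big\{\frac\cent2\int(N_t-1)^+dm\Big\},\qquad
\Psi_t=\prod_j h'_{t,j}(\xi^j_t)^b\,g'_{t,j}(0)^{\tilde b},
\]
\[
\Lambda=\frac{a^2n(n^2-1)}2-2an(n-1)\tilde b,\qquad M_t=e^{\Lambda t}\,\hat\cL_t\,\Psi_t\,F_a(\btheta_t).
\]
For $\kappa\le4$ this is the martingale used in \cite{HL,HPW}. For larger $\kappa$ it loses mass at $\tau$.

\begin{proposition}\label{tilt}
Let $0<\kappa<8$. The law of $\btheta[0,t]$ under $1\{\tau>t\}(M_t/M_0)\,d\Prob$ is the restriction of $\Prob_{2a}$ to $\{\tau>t\}$.
\end{proposition}

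\begin{proof}
Let $\psi=\sum_j\sum_{k\ne j}\csc^2(\theta^j-\theta^k)$ and $\omega_j=b\,h''_{t,j}(\xi^j_t)/h'_{t,j}(\xi^j_t)^2$. The growth of $\gamma^j$ acts on $\theta^j$, on $\hat\cL_t$, and on the $j$th factor of $\Psi_t$ as in \eqref{local}, with $K$ the union of the other hulls. The growth of $\gamma^k$, $k\ne j$, composes $h_{t,j}$ with the flow of $a\cot(\cdot-\theta^k)$. It therefore adds $a\cot(\theta^j-\theta^k)$ to the drift of $\theta^j$, and $2a\tilde b-ab\csc^2(\theta^j-\theta^k)$ to the logarithmic drift of the $j$th factor. Hence, for $t<\tau$,
\[
\frac{d(\hat\cL_t\Psi_t)}{\hat\cL_t\Psi_t}=\big[2an(n-1)\tilde b-ab\psi\big]dt+\sum_j\omega_j\,dB^j_t,\qquad
d\theta^j_t=(a\chi_j-\omega_j)\,dt+dB^j_t .
\]
By \cite[Lemma 5.1]{HL}, $\sum_j\chi_j^2=\psi-n(n^2-1)/3$. By It\^o's formula, the relative drift of $\hat\cL_t\Psi_tF_a(\btheta_t)$ is then
\[
2an(n-1)\tilde b-ab\psi+\frac{3a^2}2\sum_j\chi_j^2-\frac a2\psi=-\Lambda .
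\]
So $dM_t=M_t\sum_j(\omega_j+a\chi_j)\,dB^j_t$, and tilting by $M$ gives \eqref{Dyson}.

It remains to localize. Let $\tau_k$ be the minimum of $\tau$ and the first time that $|\log M_t|\ge k$ or $d(\btheta_t)\le1/k$. Then $M_{t\wedge\tau_k}$, defined by its limit if $\tau_k=\tau$, is a bounded martingale. After tilting by it, $\btheta$ solves \eqref{Dyson} up to $\tau_k$, and we extend it to a solution for all time.

As long as all the intervals are nonempty, $\log M_t$ is a continuous process determined by the driving path. Also, if $\tau_k=\tau<\infty$, the extended path cannot have all its intervals nonempty at time $\tau$: the $n$ cuts described above would then separate the hulls of the curves at time $\tau$. So $\tau_k$ can be read off from the extended path by the same rule, and
\[
\E[M_t/M_0;\,A,\,\tau_k>t]=\Prob_{2a}(A,\,\tau_k>t),\qquad A\in\cF_t.
\]
Now let $k\to\infty$.
\end{proof}

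For $x\in\cS$, let $G_j(x)$ be the probability that a single radial $SLE_\kappa$ from $e^{2i\theta^j}$ avoids the arcs $\{e^{2i\zeta}:v^{k-1}_+\le\zeta\le v^k_-\}$ for all $k\ne j$. Put
\[
G=\prod_jG_j,\qquad f(x)=F_{-a}(\btheta)\,G(x).
\]

\begin{proposition}\label{reduction}
Let $0<\kappa<8$ and $t\le T$. If $Y\ge0$ is $\cF_t$-measurable, then
\[
\E[Y\cL_T]=e^{-\Lambda T}F_a(\btheta_0)\;\E^{x_0}_{2a}\big[Y\,Q_{T-t}f(X_t);\,\tau>t\big].
\]
\end{proposition}

\begin{proof}
We have $I_T=1$ if and only if $\tau>T$ and each $\gamma^j[T,\infty)$ avoids $K^{(j)}=\bigcup_{k\ne j}K^k_T$. On $\{N_T\ge1\}$ write $N_\infty-1=(N_T-1)+(N_\infty-N_T)$. The integral of the second term is the sum over $j$ of the measure of loops in $\Disk\setminus K^j_T$ that hit both $\gamma^j[T,\infty)$ and $K^{(j)}$.

Given $\cF_T$, the remainders are independent, and we apply Proposition \ref{restriction} to each of them. Under $g_T$, the boundary of $K^k_T$ corresponds to $[v^{k-1}_+(T),v^k_-(T)]$. We obtain
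\[
\E[\cL_T\mid\cF_T]=1\{\tau>T\}\,\hat\cL_T\,\Psi_T\,G(X_T)=1\{\tau>T\}\,e^{-\Lambda T}M_T\,f(X_T).
\]
Now use Proposition \ref{tilt} and the Markov property.
\end{proof}

\subsection{The killed process}

Here we state the three results about $Q_t$ that the main theorem requires. The first is proved in Section \ref{sec:Z} and the other two in Section \ref{sec:rate}.

\begin{proposition}\label{Zprop}
Let $4<\kappa<8$. The function $Z$ in \eqref{Z} is real, of class $C^2$ in $\btheta$ and $C^1$ in the endpoints, and equal to $\Phi$ on $\cY$. There is $\eta>0$ such that
\begin{equation}\label{Zbounds}
|Z(x)|\le C\sep(x)^\delta,\qquad |Z(x)-\Phi(y)|\le C|x|^\eta\quad\text{for all }y\in x .
\end{equation}
From every initial state, $e^{\lambda t}Z(X_t)1\{\tau>t\}$ is a $\Prob_{2a}$-martingale.
\end{proposition}

\begin{theorem}\label{key}
Let $4<\kappa<8$. Then $Z>0$ on $\cS$, and there are $c_*,u>0$ such that for all $x\in\cS$,
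\begin{align}
Q_t1(x)&\le Ce^{-\lambda t}, && t\ge0,\label{survival}\\
|e^{\lambda t}Q_tf(x)-c_*Z(x)|&\le Ce^{-ut}, && t\ge1.\label{mixing}
\end{align}
\end{theorem}

\begin{proposition}\label{simple}
Let $\kappa\le4$ and $u=4+8a(n-1)$, and set
\[
\varphi(\btheta)=\Big|\sum_je^{2i\theta^j}\Big|^2-\frac n{1+2a(n-1)}.
\]
There are $c_*,c_1>0$ and $u'>u$ such that, uniformly in $\btheta$ and $t\ge1$,
\[
\E^{\btheta}_{2a}[F_{-a}(\btheta_t)]=c_*+c_1e^{-ut}\varphi(\btheta)+O(e^{-u't}).
\]
\end{proposition}

\subsection{$n$-Radial $SLE_\kappa$}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Proposition \ref{reduction}, the density of $\mu_{T,t}$ with respect to $\Prob_{2a}$ on $\cF_t$ is
\begin{equation}\label{mudensity}
1\{\tau>t\}\,Q_{T-t}f(X_t)\big/Q_Tf(x_0),
\end{equation}
and $\E[\cL_T]=e^{-\Lambda T}F_a(\btheta_0)\,Q_Tf(x_0)$.

Suppose that $\kappa\le4$. Then $G=1$. Since $a\ge1/2$, comparison with a Bessel process shows that a given boundary point is never swallowed, so $\tau=\infty$ under $\Prob_{2a}$. We take $\cP=\Prob_{2a}$. By Proposition \ref{simple} and the bound $F_{-a}\ge1$, the density \eqref{mudensity} equals
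\[
1+\frac{c_1}{c_*}\,e^{-uT}\big[e^{ut}\varphi(\btheta_t)-\varphi(\btheta_0)\big]+O\big(e^{-u''(T-t)}\big),\qquad u''=\min\{u',2u\}.
\]
This gives \eqref{TV}. It also gives
\[
\lim_{T\to\infty}e^{uT}\|\mu_{T,t}-\cP_t\|=\frac{c_1}{2c_*}\,\E_{2a}\big|e^{ut}\varphi(\btheta_t)-\varphi(\btheta_0)\big| .
\]
The limit is positive for $t>0$, because $\btheta_t$ has a density and $\varphi$ is analytic and not constant. The corollary in this case follows from Proposition \ref{simple} and $\Lambda=2an\hat\beta$.

Now let $4<\kappa<8$. Define $\cP$ by
\[
\frac{d\cP}{d\Prob_{2a}}\Big|_{\cF_t}=1\{\tau>t\}\,e^{\lambda t}\,\frac{Z(X_t)}{Z(x_0)} .
\]
By Proposition \ref{Zprop} and Theorem \ref{key}, these are consistent probability measures, and Girsanov's theorem gives \eqref{newSDE}. We have $\cP\{\tau=\infty\}=1$. By Proposition \ref{tilt}, $\cP_t$ is absolutely continuous with respect to $\Prob$, so it is a measure on disjoint curves.

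Let $A=1\{\tau>t\}e^{\lambda T}Q_{T-t}f(X_t)$ and $B=1\{\tau>t\}c_*e^{\lambda t}Z(X_t)$. By \eqref{mixing} and \eqref{survival},
\[
\E_{2a}|A-B|\le Ce^{-u(T-t)}\,e^{\lambda t}Q_t1(x_0)\le Ce^{-u(T-t)} .
\]
The normalizations of $A$ and $B$ are the densities of $\mu_{T,t}$ and $\cP_t$, and $\E_{2a}[B]=c_*Z(x_0)>0$. This proves \eqref{TV}.

Next fix $\bo$. Let $Y_t$ be the point state evolving from $(\btheta_0,\bo)$, and let $\tau'\le\tau$ be its lifetime. For $H\in\cF_t$ and $s\ge t$, we use \eqref{Zbounds}, Lemma \ref{flow} and \eqref{survival} to write
\begin{align*}
Z(x_0)\,\cP(H,\tau'>s)&=\E_{2a}\big[e^{\lambda s}\Phi(Y_s);H,\tau'>s\big]+O(e^{-cs})\\
&=\E_{2a}\big[e^{\lambda t}\Phi(Y_t);H,\tau'>t\big]+O(e^{-cs}).
\end{align*}
Let $s\to\infty$. This gives $\cP\{\tau'=\infty\}=\Phi(\btheta_0,\bo)/Z(x_0)$. It also shows that the conditioned law is $\Prob_{2a}$ tilted by $e^{\lambda t}\Phi(Y_t)$, which is \eqref{rhoSDE}.

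The asymptotics of $\E[\cL_T]$ follow from \eqref{mixing} and $\Lambda+\lambda=2an\hat\beta$. Finally, $Q_t1(x_0)\ge c\,Q_tZ(x_0)=c\,e^{-\lambda t}Z(x_0)$, which with \eqref{survival} shows that $\Prob_{2a}\{\tau>t\}$ is comparable to $e^{-\lambda t}$. In particular, $\tau<\infty$ almost surely under $\Prob_{2a}$.
\end{proof}

\section{The partition function}\label{sec:Z}

In this section $4<\kappa<8$, so that $1/4<a<1/2$ and $0<\delta<1/2$.

For $\Re z\notin\pi\Z$, let $S(z)=\pm\sin z$, with the sign chosen so that $\Re S(z)>0$. This is the analytic extension of $|\sin z|$ from the real line to vertical strips. Powers of $S$ are principal. Given real \emph{charges} $q_i$ at complex points $\zeta_i$, let
\[
\Pi=\prod_{i,j}S(\zeta_i-\theta^j)^{q_i}\prod_{i<i'}S(\zeta_i-\zeta_{i'})^{q_iq_{i'}/a},\qquad
\Delta_i=\frac{q_i(q_i-\delta)}{2a}.
\]
Note that $\Delta_i=0$ if $q_i=\delta$, and $\Delta_i=1$ if $q_i=1$ or $q_i=-2a$. The function $\Phi$ is $\Pi$ with a charge $\delta$ at each $o^j$.

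\begin{lemma}\label{coulomb}
If $\sum_iq_i=n\delta$, then
\[
\Big[\cG+\sum_i\big(V(\zeta_i)\,\p_{\zeta_i}+\Delta_iV'(\zeta_i)\big)\Big]\Pi=-\lambda\,\Pi .
\]
\end{lemma}

\begin{proof}
Let $C_{ji}=\cot(\theta^j-\zeta_i)$. We use the identity $\cot(A-B)(\cot A-\cot B)=-1-\cot A\cot B$. After division by $\Pi$, the second-order part of $\cG$, its drift, the terms with $V$, and the terms with $V'$ contribute respectively
\begin{gather*}
\frac12\sum_{j,i}\big[q_i^2C_{ji}^2-q_i(1+C_{ji}^2)\big]+\sum_j\sum_{i<i'}q_iq_{i'}C_{ji}C_{ji'},\\
-2a\sum_iq_i\sum_{j<k}(1+C_{ji}C_{ki}),\\
a\sum_iq_i\Big(\sum_jC_{ji}\Big)^2-\sum_j\sum_{i<i'}q_iq_{i'}(1+C_{ji}C_{ji'}),\\
-\frac12\sum_{j,i}q_i(q_i-\delta)(1+C_{ji}^2).
\end{gather*}
All terms involving the $C_{ji}$ cancel. With $q=\sum_i q_i$, what remains is $-\frac n2\,q\,(q+2an)$, which is $-\lambda$ when $q=n\delta$.
\end{proof}

Let $(\btheta,\bo)\in\cY$ and $\sigma\in\{-,0,+\}^n$. If $\sigma_j=0$, put a charge $\delta$ at $o^j$. If $\sigma_j=\pm$, put a charge $1$ at $o^j$ and a charge $-2a$ at a new point $w^j$. In either case the $j$th interval carries total charge $\delta$. Define
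\[
\Phi_\sigma(\btheta,\bo)=\int\Pi\prod_{j:\,\sigma_j\ne0}\frac\delta{2a}\,\frac{dw^j}{2\pi i},
\]
where $w^j$ runs upward along a vertical line, with
\[
\theta^j<\Re w^j<o^j\quad\text{if }\sigma_j=+,\qquad\qquad o^j<\Re w^j<\theta^{j+1}\quad\text{if }\sigma_j=-.
\]
The only growing factors in $\Pi$ are the $S(w^j-w^k)^{4a}$. Since $4a<2$, each is dominated by $S(w^j-o^k)^{-2}S(w^k-o^j)^{-2}$. So the integrand is $O(e^{-2\sum|\Im w^j|})$, and the lines can be moved freely within their strips. Complex conjugation shows that $\Phi_\sigma$ is real.

For $x\in\cS$, choose reference points $o^j_*\in(\theta^j,\theta^{j+1})$. Let $\nu^-_j$ denote oriented integration from $v^j_-$ to $o^j_*$, let $\nu^0_j$ be the unit mass at $o^j_*$, and let $\nu^+_j$ denote oriented integration from $o^j_*$ to $v^j_+$. We define
\begin{equation}\label{Z}
Z(x)=\sum_{\sigma\in\{-,0,+\}^n}\int\Phi_\sigma(\btheta,\bo)\prod_{j=1}^n\nu_j^{\sigma_j}(do^j).
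\end{equation}

\begin{lemma}\label{PDE}
The function $Z$ does not depend on the reference points. Near each state it extends to a function that is $C^2$ in $\btheta$ and $C^1$ in the endpoints. We have $\p_{v^j_-}Z=0$ when $v^j_-=\theta^j$, and $\p_{v^j_+}Z=0$ when $v^j_+=\theta^{j+1}$. When no endpoint equals a $\theta^k$,
\begin{equation}\label{ZPDE}
\Big[\cG+\sum_{j,\pm}V(v^j_\pm)\,\p_{v^j_\pm}\Big]Z=-\lambda Z .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and freeze all charges outside the $j$th interval. A charge $q$ at a point $z$ of the strip over this interval contributes a factor $U(z)^q$, where $\log U$ is analytic in the strip. So the $j$th interval contributes
\[
U(o^j)^\delta\quad\text{if }\sigma_j=0,\qquad\qquad
\frac\delta{2a}\int \frac{U(o^j)\,U(w)^{-2a}}{\sin^2(w-o^j)}\,\frac{dw}{2\pi i}\quad\text{if }\sigma_j=\pm .
\]
The lines for $+$ and $-$ pass on opposite sides of the double pole. By the residue theorem, the $+$ term minus the $-$ term is $-\frac\delta{2a}\,U\,(U^{-2a})'=(U^\delta)'$, evaluated at $o^j$. This says exactly that $\p_{o^j_*}Z=0$.

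Near a given state we may freeze the reference points and the lines. The only points in the integrand that can approach a $\theta^k$ are then the $o^j$ of charge $1$. They interact with $\btheta$ through $\prod_k|\sin(o^j-\theta^k)|$, which we replace by the signed product to obtain a smooth extension. They interact with each other through the continuous factors $|\sin(o^j-o^k)|^{1/a}$, which do not involve $\btheta$. The endpoints enter only as limits of integration. This gives the regularity. The boundary conditions hold because the integrand vanishes when a charge $1$ sits at some $\theta^k$.

Finally, integrate the identity of Lemma \ref{coulomb} in each term of \eqref{Z}. For an integrated variable $\zeta$ we have $\Delta=1$, and its contribution is the total derivative $\p_\zeta(V\Pi)$. For $\zeta=w^j$ this integrates to zero. For $\zeta=o^j$ it gives boundary terms, which equal the operator $V(v^j_\pm)\p_{v^j_\pm}+V(o^j_*)\p_{o^j_*}$ applied to the integral. So each term satisfies \eqref{ZPDE} with $\sum_jV(o^j_*)\p_{o^j_*}$ added to the operator. This addition vanishes on the sum.
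\end{proof}

\begin{lemma}\label{integrand}
Suppose that $o^j$ lies in the left half of $[\theta^j,\theta^{j+1}]$ whenever $\sigma_j=-$, and in the right half whenever $\sigma_j=+$. Then
\[
|\Phi_\sigma(\btheta,\bo)|\le C\,\Phi(\btheta,\bo)\prod_{j:\,\sigma_j\ne0}d_j^{-1}.
\]
\end{lemma}

\begin{proof}
Take $\Re w^j=\theta^j+\frac34d_j$ if $\sigma_j=-$, and $\Re w^j=\theta^j+\frac14d_j$ if $\sigma_j=+$. Write $[z]=|\sin z|$, so that $[z]^2=\sin^2\Re z+\sinh^2\Im z$. If $p$ is real and outside $(\theta^j,\theta^{j+1})+\pi\Z$, then
\begin{equation}\label{compare}
[o^j-p]\le C\,[w^j-p],\qquad c\,(d_j+|\Im w^j|)\le[w^j-o^j]\le C\,[w^j-p].
\end{equation}
The ratio $|\Pi|/\Phi$ is the product of $\prod_{\sigma_j\ne0}[w^j-o^j]^{-2}$ and factors of three kinds:
\[
\Big(\frac{[o^j-\theta^k]}{[w^j-\theta^k]}\Big)^{2a},\qquad
\Big(\frac{[o^j-o^k]}{[w^j-o^k]}\Big)^{2\delta},\qquad
\frac{[o^j-o^k]^{4-4a}\,[w^j-w^k]^{4a}}{[w^j-o^k]^2\,[w^k-o^j]^2}.
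\]
The second kind occurs when $\sigma_j\ne0=\sigma_k$, and the third when $\sigma_j,\sigma_k\ne0$. The first two are bounded by \eqref{compare}. For the third, let $s=[o^j-o^k]$ and $B=[w^j-o^k][w^k-o^j]$. Ptolemy's identity for sines and \eqref{compare} give
\[
s\,[w^j-w^k]\le B+[w^j-o^j][w^k-o^k]\le CB,\qquad s^2\le CB .
\]
So the third factor is at most $C(s^2/B)^{2-4a}\le C$. It remains to note that $\int[w^j-o^j]^{-2}|dw^j|\le C/d_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Zprop}]
Take $o^j_*=\hat o^j$. The term $\sigma=0$ in \eqref{Z} is $\Phi(\hat x)$, and Lemma \ref{integrand} applies throughout the range of integration of every other term. For $y\in x$ we have $\Phi(y)\le\sep(x)^\delta\le d(\btheta)^\delta$. Since $v^j_+-v^j_-\le d_j$, it follows that
\[
|Z(x)-\Phi(\hat x)|\le C\sep(x)^\delta\max_j\frac{v^j_+-v^j_-}{d_j}\le C\min\{\sep(x)^\delta,|x|^\delta\}.
\]
The function $\Phi$ is uniformly H\"older continuous, so \eqref{Zbounds} follows.

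By Lemmas \ref{flow} and \ref{PDE}, It\^o's formula applies to $Z(X_t)$ for $t<\tau$. Consider the set of times at which $v^j_-=\theta^j$. It has Lebesgue measure zero by the occupation formula, since $v^j_--\theta^j$ is a continuous semimartingale with quadratic variation $t$. The integral $\int\p_{v^j_-}Z\,dv^j_-$ gets no contribution from this set, because the integrand vanishes there. Off the set, $dv^j_-=V(v^j_-)\,dt$. The same holds for $v^j_+$.

Therefore \eqref{ZPDE} shows that $e^{\lambda t}Z(X_t)$ is a local martingale on $[0,\tau)$. It is bounded on bounded time intervals. If $\tau<\infty$, it tends to zero at $\tau$, by \eqref{Zbounds} and Lemma \ref{flow}. So it is a martingale when extended by zero.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

Until \S\ref{sec:simple} we assume that $4<\kappa<8$. We first show that states close to being killed carry little mass. We then prove convergence for point states, and pass to general states using the contraction of the intervals.

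\subsection{Boundary estimates}

\begin{lemma}\label{quick}
If $d(\btheta)\ge\epsilon^{1/2}$ and $\sep(x)\le\epsilon$, then $Q_11(x)\le C\epsilon^c$ and $G(x)\le C\epsilon^c$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small. Some $J^j$ lies within $\epsilon$ of one end of $[\theta^j,\theta^{j+1}]$. By symmetry, suppose that $\zeta=v^j_+\le\theta^j+\epsilon$. Under $\Prob_{2a}$ let $H_t=h_t(\zeta)-\theta^j_t$. Let $\rho_1$ be the first time that some $\theta^k$ has moved by $\epsilon^{1/2}/4$, and let $\rho$ be the minimum of $\rho_1$ and the exit time of $H$ from $(0,\epsilon^{3/4})$.

Before $\rho_1$ the drift of $\btheta$ is $O(\epsilon^{-1/2})$, so $\Prob_{2a}\{\rho_1\le\epsilon^{5/4}\}\le C\epsilon^{1/4}$. Fix $a'\in(a,1/2)$. Before $\rho$, the drift of $H$ is $a/H+O(\epsilon^{-1/2})$, which lies in $[0,a'/H]$. Thus $H^{1-2a'}$ is a supermartingale and $H^2-t$ is a submartingale up to $\rho$. These give
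\[
\Prob_{2a}\{H_\rho=\epsilon^{3/4}\}\le\epsilon^{(1-2a')/4},\qquad \E_{2a}[\rho]\le\epsilon^{3/2}.
\]
So, with probability $1-O(\epsilon^c)$, the process $H$ hits $0$ before $\epsilon^{5/4}\wedge\rho_1$. At that time all of $J^j$ has been swallowed, which proves the first bound.

The same argument applies to a single radial $SLE_\kappa$ from $e^{2i\theta^j}$. With probability $1-O(\epsilon^c)$, it swallows $v^j_+$ before its driving function has moved by $\epsilon^{1/2}/4$. At that time $\theta^{j+1}$ has not been swallowed, so the curve has hit the arc corresponding to $[v^j_+,\theta^{j+1}]$. Hence $G_j(x)\le C\epsilon^c$.
\end{proof}

\begin{lemma}\label{Glemma}
We have $G>0$ on $\cS$. If $y\in x$, then $0\le G(x)-G(y)\le C\,(|x|/\sep(x))^c$.
\end{lemma}

\begin{proof}
Consider a single radial $SLE_\kappa$ driven by $B_t$, with $B_0=0$. For $0<\zeta_1<\zeta_2<\pi$ let
\[
H^i_t=h_t(\zeta_i)-B_t,\qquad R_t=\frac{H^2_t-H^1_t}{\sin H^1_t}.
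\]
If $T_{\zeta_1}=T_{\zeta_2}$, the curve misses the open arc between the two points. We claim that
\begin{equation}\label{arc}
P\{T_{\zeta_1}\ne T_{\zeta_2}\}\le C\,R_0^c .
\end{equation}

Fix $a'\in(1/4,a)$ and let $p=2(a+a')-1\in(0,1)$. There is $r\in(0,1)$ such that, while $R_t\le r$,
\[
\frac d{dt}\log(H^2-H^1)=-\frac{a\sin(H^2-H^1)}{(H^2-H^1)\sin H^1\sin H^2}\le-a'\csc^2H^1 .
\]
Since $dH^1=a\cot H^1\,dt-dB$, the drift of $R^p$ is then at most
\[
pR^p\Big[\Big(\frac{1+p}2-a-a'\Big)\csc^2H^1+a\Big]\le R^p .
\]
So $e^{-t}R_t^p$ is a supermartingale until $R$ reaches $r$ or a point is swallowed. If $T_{\zeta_1}\ne T_{\zeta_2}$, then $R$ reaches $r$ before either point is swallowed. Since $a<1/2$, we also have $P\{T_{\zeta_1}>t\}\le Ce^{-ct}$, uniformly in $\zeta_1$. The probability in \eqref{arc} is therefore at most $e^t(R_0/r)^p+Ce^{-ct}$. Taking $t=\frac p2\log(1/R_0)$ proves the claim.

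The arcs to be avoided for $y$ contain those for $x$, and the difference lies in $\bigcup_kJ^k$. If $|x|\le\sep(x)/4$, each $J^k$ lies inside an open interval of length $2|x|$ whose distance from every $\theta^j$ is at least $\sep(x)/2$. Then \eqref{arc} gives the bound on $G(x)-G(y)$. If $|x|>\sep(x)/4$, the bound is trivial.

For positivity, enclose the arcs to be avoided in $(\zeta_1,\zeta_2)$. With positive probability, $B$ stays close to $0$ for a long time $t$. Then $\sin H^1_t$ is bounded below and $H^2_t-H^1_t\le\pi e^{-at}$, so $R_t$ is as small as we like. Now apply the Markov property and \eqref{arc}.
\end{proof}

\begin{lemma}\label{drift}
There are $C_1,C_2>0$ such that on $\cS$,
\begin{equation}\label{lyap}
Q_21(x)\le\tfrac12e^{-2\lambda}+C_1Z(x)+C_2|x|^\eta .
\end{equation}
Moreover, \eqref{survival} holds, and $Z(x)\ge\Phi(y)>0$ for all $y\in x$.
\end{lemma}

\begin{proof}
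From \eqref{Phi} we see that there is $\beta<\infty$ with
\begin{equation}\label{Philower}
\Phi(\hat x)\ge c\,\sep(x)^\beta .
\end{equation}
By Lemma \ref{quick}, \eqref{Philower} and \eqref{Zbounds},
\[
Q_11(x)\le C\epsilon^c+1\{d(\btheta)<\epsilon^{1/2}\}+C_\epsilon\big(Z(x)+C|x|^\eta\big).
\]
Apply $Q_1$, use \eqref{density} and $Q_1Z=e^{-\lambda}Z$, and take $\epsilon$ small. This gives \eqref{lyap}.

Let $A_t=e^{\lambda t}\sup_xQ_t1(x)$. Applying $Q_t$ to \eqref{lyap} and using Lemma \ref{flow}, we get $A_{t+2}\le(\frac12+Ce^{-ct})A_t+C$. Hence $A_t$ is bounded, which is \eqref{survival}.

Finally, let $Y_t$ evolve from $y\in x$, with lifetime $\tau'\le\tau$. On $\{\tau>t\}$, \eqref{Zbounds} gives $Z(X_t)\ge\Phi(Y_t)1\{\tau'>t\}-Ce^{-ct}$. Multiply by $e^{\lambda t}$ and take expectations. By Proposition \ref{Zprop} and \eqref{survival}, we get $Z(x)\ge\Phi(y)-Ce^{-ct}$. Let $t\to\infty$.
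\end{proof}

\subsection{Point states}

On $\cY$, the process is a degenerate diffusion killed on leaving $\cY$. Hypoellipticity is a known route to quasi-stationarity for such processes; see \cite{BCOV}. We use two published results.

The first is \cite[Theorem 3]{IK}. Consider the minimal diffusion on a manifold with generator $\frac12\sum_{j=1}^n V_j^2+V_0$, where the vector fields are smooth. If $V_1,\dots,V_n$ and the iterated brackets of $V_0,\dots,V_n$ span every tangent space, then the diffusion has a jointly smooth transition density for $t>0$.

The second is Harris's theorem, in the form of \cite{HM}. Let $P$ be a Markov kernel and let $W\ge0$ satisfy $PW\le\frac12W+K$. Suppose that for some $R>4K$ the measures $P(y,\cdot)$ with $W(y)\le R$ all dominate one nonzero measure. Then $P$ has an invariant probability measure $\mu_*$ with $\mu_*(W)<\infty$, and for some $\vartheta<1$ we have $|P^kg-\mu_*(g)|\le C\vartheta^k(1+W)$ whenever $|g|\le1+W$.

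\begin{proposition}\label{points}
There are $c_*>0$ and $t_0>0$ such that
\[
|e^{\lambda t}Q_tf(y)-c_*\Phi(y)|\le Ce^{-ct},\qquad y\in\cY,\quad t\in\{1,1+t_0,1+2t_0,\dots\}.
\]
\end{proposition}

\begin{proof}
Since $Q_t\Phi=e^{-\lambda t}\Phi$ on $\cY$, the formula $P_tg=e^{\lambda t}Q_t(\Phi g)/\Phi$ defines a Markov semigroup. Let $W=1/\Phi\ge1$. On $\cY$, \eqref{lyap} reads $P_2W\le\frac12W+C$. So $P_{2k}W\le\frac12W+K$ for all $k\ge1$, with $K$ independent of $k$. The set $\mathcal K=\{W\le5K\}$ is compact in $\cY$. We will find $k$ such that the measures $Q_{2k}(y,\cdot)$, $y\in\mathcal K$, dominate one nonzero measure. The same then holds for $P_{2k}$.

Here $V_j=\p_{\theta^j}$ and $V_0=2a\sum_j\chi_j\p_{\theta^j}+\sum_kV(o^k)\p_{o^k}$. Modulo $V_1,\dots,V_n$, the $i$-fold bracket of $V_1$ with $V_0$ is $a\sum_k\p^i_{\theta^1}\cot(o^k-\theta^1)\,\p_{o^k}$. If a covector $\sum_k e_k\,do^k$ annihilates all of these for $i\ge1$, then $z\mapsto\sum_ke_k\cot(o^k-z)$ is constant. Its poles are distinct, so $e=0$. Thus $Q_1$ has a continuous density.

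Let $y_*=(\btheta_*,\bo_*)$, where $\theta^j_*=\pi j/n$ and $o^j_*=\pi(j+\frac12)/n$. The density is positive at $(y_*,y')$ for some $y'$, since $Q_1\Phi>0$. So it is bounded below on a product $O\times O'$ of nonempty open sets with $y_*\in O$.

Given $y=(\btheta,\bo)\in\mathcal K$, consider the driving path that moves linearly from $\btheta$ to $\btheta_*$ during $[0,1]$ and then stays there. It has bounded speed, while $V$ repels the $o^j$ from the $\theta^k$ with unbounded strength. So the resulting path stays in a compact subset of $\cY$ that depends only on $\mathcal K$. For $\btheta=\btheta_*$ we have $V(\zeta)=an\cot(n\zeta)$, which vanishes at each $o^j_*$. Hence $|o^j_t-o^j_*|\le\pi e^{-an(t-1)}$ for $t\ge1$.

Choose $k$ so that all these paths are in a fixed compact subset of $O$ at time $2k-1$. By Girsanov's theorem, Dyson Brownian motion follows the prescribed driving path within any fixed tolerance with probability bounded below, uniformly in $y\in\mathcal K$. The points $o^j_t$ depend continuously on the driving path, so $Q_{2k-1}(y,O)\ge c$. Therefore $Q_{2k}(y,\cdot)$ dominates a multiple of Lebesgue measure on $O'$.

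Put $t_0=2k$. The function $Q_1f$ is bounded by \eqref{density} and positive by Lemma \ref{Glemma}. Apply Harris's theorem to $P_{t_0}$ and a multiple of $g=e^\lambda Q_1f/\Phi$, and multiply the result by $\Phi$. This gives the claim with $c_*=\mu_*(g)\in(0,\infty)$.
\end{proof}

\subsection{General states}

\begin{lemma}\label{stable}
For $x\in\cS$ and $r\ge1$, we have $|Q_rf(x)-Q_rf(\hat x)|\le C|x|^c$.
\end{lemma}

\begin{proof}
Run $X_t$ from $x$ and $Y_t$ from $\hat x$ with the same driving path. Let $\tau$ and $\tau'\le\tau$ be their lifetimes, and set
\[
H=G(X_r)1\{\tau>r\}-G(Y_r)1\{\tau'>r\}\in[0,1].
\]
The difference to be estimated is $\E_{2a}[F_{-a}(\btheta_r)H]$. By \eqref{density} and Cauchy--Schwarz, it is at most $C\,\E_{2a}[H]^{1/2}$. We split $\{\tau>r\}$ into three events.

On $\{\sep(X_r)\le\epsilon\}$ we use $H\le G(X_r)$. By Lemma \ref{quick} and \eqref{density}, the contribution to $\E_{2a}[H]$ is at most $C\epsilon^c$.

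On $\{\sep(X_r)>\epsilon,\ \tau'>r\}$, Lemmas \ref{Glemma} and \ref{flow} give $H\le C(|x|/\epsilon)^c$.

It remains to consider $\{\sep(X_r)>\epsilon,\ \tau'\le r\}$. For $t<\tau'$ we have $\sep(X_t)\le\sep(Y_t)+|x|$. So $\sep(X_{\tau'})\le|x|$ by Lemma \ref{flow}, and $Z(X_{\tau'})\le C|x|^\delta$ by \eqref{Zbounds}. On the other hand, $Z(X_r)\ge c\,\epsilon^\beta$ by Lemma \ref{drift} and \eqref{Philower}. The process $Z(X_t)1\{\tau>t\}$ is a nonnegative supermartingale. By optional stopping, this event has probability at most $C|x|^\delta\epsilon^{-\beta}$.

The lemma follows by taking $\epsilon$ to be a small power of $|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Positivity of $Z$ and \eqref{survival} were proved in Lemma \ref{drift}. Let $r\in\{1,1+t_0,\dots\}$. By Lemma \ref{stable}, Proposition \ref{points} and \eqref{Zbounds},
\[
|e^{\lambda r}Q_rf(x)-c_*Z(x)|\le C\big(e^{-cr}+e^{\lambda r}|x|^c\big),\qquad x\in\cS .
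\]
Apply $e^{\lambda s}Q_s$. It fixes $Z$, its norm is bounded by \eqref{survival}, and $|X_s|\le\pi e^{-ans}$. We get
\[
|e^{\lambda(s+r)}Q_{s+r}f(x)-c_*Z(x)|\le C\big(e^{-cr}+e^{\lambda r-cs}\big).
\]
Given $t\ge1$, write $t=s+r$ with $r=\epsilon t+O(1)$, where $\epsilon>0$ is small and fixed. Both terms are then exponentially small in $t$.
\end{proof}

\subsection{The exact rate for $\kappa\le4$}\label{sec:simple}

\begin{proof}[Proof of Proposition \ref{simple}]
Let $\varpi$ be the invariant probability measure of \eqref{Dyson}, with density proportional to $F_{4a}$. The symmetric functions in $L^2(\varpi)$ have an orthogonal basis of Jack Laurent polynomials $P_\nu$ in $e^{2i\theta^1},\dots,e^{2i\theta^n}$, indexed by integers $\nu_1\ge\dots\ge\nu_n$; see \cite[Chapters 11 and 12]{For}. The polynomial $P_\nu$ is homogeneous of degree $\sum_j\nu_j$, and
\[
\cG P_\nu=-E_\nu P_\nu,\qquad E_\nu=2\sum_j\nu_j^2+4a\sum_{j<k}(\nu_j-\nu_k).
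\]
The function $F_{-a}\in L^2(\varpi)$ is symmetric and rotation invariant, so only $\nu$ with $\sum_j\nu_j=0$ occur in its expansion. If such a $\nu$ is nonzero, then $\sum_j\nu_j^2\ge2$ and
\[
\sum_{j<k}(\nu_j-\nu_k)\ge(n-1)(\nu_1-\nu_n)\ge2(n-1).
\]
So $E_\nu\ge u$, with equality only for $\nu=(1,0,\dots,0,-1)$. Let $u'>u$ be the next value of $E_\nu$ among these $\nu$.

Let $\Sigma=|\sum_je^{2i\theta^j}|^2$. Direct differentiation shows that the generator of $\Prob_\alpha$ sends $\Sigma$ to $4n-4(1+\alpha(n-1))\Sigma$. Taking $\alpha=2a$ shows that $\varphi$ is the eigenfunction with eigenvalue $-u$. In general, the mean of $\Sigma$ under the density proportional to $F_{2\alpha}$ is $n/(1+\alpha(n-1))$. Taking $\alpha=3a/2$ and $c_*=\int F_{-a}\,d\varpi$, we find
\[
\int F_{-a}\,\varphi\,d\varpi=c_*\Big[\frac n{1+\frac32a(n-1)}-\frac n{1+2a(n-1)}\Big]>0 .
\]
This proves the expansion, with $c_1>0$ and an error $O(e^{-u't})$ in $L^2(\varpi)$. The bound $p_1\le CF_{4a}$ shows that the semigroup at time $1$ maps $L^2(\varpi)$ boundedly to bounded functions. So the error is uniform for $t\ge1$.
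\end{proof}

\end{document}
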